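\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Qd}{Q_{\diamond}}

\title{Queries With Constant Delay and Constant Auxiliary Space:\\
Unconditional Polynomial Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove polynomial lower bounds on the delay and the auxiliary space needed to enumerate the answers to a database query. They use no complexity hypothesis. They apply to every index that is built by $N$ single-tuple updates in amortized time $o(\log N/\log\log N)$ each, and in particular in constant time.

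We first show that constant delay can require polynomial auxiliary space. The \emph{diamond query} asks for the pairs of walks of length two with the same endpoints. It can be enumerated with constant update time and constant delay. We prove that its delay $t_d$ and auxiliary space $m$ must satisfy $t_d^2\,m\geq N^{1/2-\varepsilon}$, even for average delay, where the exponent $1/2$ is optimal.

We then classify all conjunctive queries without self-joins. Either update time, delay and auxiliary space can all be constant, or the delay is at least $N^{1-\varepsilon}$ however much space is used. The first case consists of the free-connex acyclic queries when tuples are only inserted, and of the q-hierarchical queries when they can also be deleted. These two boundaries were previously known under conjectures from fine-grained complexity.
\end{abstract}

\section{Introduction}

In this paper we prove lower bounds on algorithms that enumerate the answers to a database query. Such an algorithm builds an index of the database, and then uses it to produce the answers one by one. Two resources matter in the second phase: the \emph{delay} between answers, and the \emph{auxiliary space}, i.e., the memory written while enumerating. Ideally both are constant.

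Amarilli, David, Francis, Marsault, Monet and Strozecki~\cite{gray} recently reached this ideal for the binary words of a given length, as a step towards enumerating walks in graph databases. They also showed that two restricted devices, queue machines and stack machines, cannot reach it. Their work raises two questions about unrestricted machines. Which queries admit constant delay and constant auxiliary space? And can each goal be achievable while the two together are not?

For the first question, the known answers are conditional. Consider conjunctive queries without self-joins. After linear preprocessing, both goals are met for \emph{free-connex acyclic} queries~\cite{bdg}, even if the tuples must be inserted one at a time~\cite{whdy,akos}. Hardness of the other queries rests on hypotheses about matrix multiplication and hypercliques~\cite{bdg,bb}. When deletions must also take constant time, the tractable queries are the \emph{q-hierarchical} ones, assuming the online matrix-vector (OMv) conjecture~\cite{bks}. Recent refinements such as~\cite{acd} rely on the same conjecture.

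For the second question, less is known. Some constant-delay algorithms for unions~\cite{ck} and for self-joins~\cite{cs} write polynomially many cells, and Carmeli and Segoufin~\cite{cs} stress that this sets them apart from the classical algorithms. We know of no published bound showing that so much memory is needed. Strozecki~\cite{stro} has proposed to look for lower bounds in the restricted model of jumping automata.

We answer both questions, without any hypothesis, for indexes that are built by fast single-tuple updates. We work in the cell-probe model, so the index may encode the database in any way and computation is free. Throughout, $N$ bounds the number of updates and the query is fixed.

\subparagraph{Contributions.}
Our first contribution concerns the \emph{diamond query} on directed graphs:
\[
\Qd(x,u,v,y)\;=\;E(x,u)\wedge E(u,y)\wedge E(x,v)\wedge E(v,y).
\]
It is the first example in~\cite{cs} of a cyclic query with constant delay. It can also be enumerated with constant auxiliary space, by trying every $v$ for each walk $(x,u,y)$. We show that the two goals are polynomially far from being compatible.

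\begin{theorem}\label{thm:diamond}
The query $\Qd$ can be enumerated with constant update time, constant delay and auxiliary space $O(N)$. However, for every $\varepsilon>0$ there is $c>0$ such that, for all large $N$, every algorithm for $\Qd$ with update time at most $c\log N/\log\log N$, average delay $t_d$ and auxiliary space $m$ satisfies
\[
t_d^{\,2}\cdot m\;\geq\;N^{1/2-\varepsilon}.
\]
This holds even if edges are never deleted.
\end{theorem}

Thus constant delay needs space $N^{1/2-\varepsilon}$, and constant space needs delay $N^{1/4-\varepsilon}$. The exponent $1/2$ cannot be improved: Proposition~\ref{prp:sqrt} achieves $t_d=O(\log N)$ and $m=O(\sqrt N)$.

Our second contribution is to remove the hypotheses from the two classifications above.

\begin{theorem}\label{thm:dichotomy}
Let $Q$ be a conjunctive query without self-joins. If only insertions are allowed, call $Q$ \emph{easy} when it is free-connex acyclic. If deletions are also allowed, call $Q$ easy when it is q-hierarchical.
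\begin{enumerate}
\item If $Q$ is easy, it can be enumerated with constant update time, constant delay and constant auxiliary space.
\item Otherwise, for every $\varepsilon>0$ there is $c>0$ such that, for all large $N$, every algorithm for $Q$ with update time at most $c\log N/\log\log N$ has average delay at least $N^{1-\varepsilon}$, whatever its auxiliary space.
\end{enumerate}
\end{theorem}

The first item is known~\cite{bks,whdy}, and our result is the second. Its exponent is optimal for acyclic queries, since one can merely record the updates and then run the linear-delay algorithm of~\cite{bdg}.

Both theorems allow amortization and zero-error randomization. They have two limits. They do not cover a preprocessing phase that sees the whole database before building its index. They also say nothing about polylogarithmic update time, whereas the conditional bound of~\cite{bks} extends to small polynomial update times.

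\subparagraph{Paper outline.}
Section~\ref{sec:model} defines the model and proves a lemma shared by both lower bounds. Section~\ref{sec:diamond} proves Theorem~\ref{thm:diamond} and Section~\ref{sec:sjf} proves Theorem~\ref{thm:dichotomy}. Each of these two sections ends with a comparison to the earlier techniques that it uses.

\section{Enumeration Under Updates}\label{sec:model}

This section fixes the queries and the machines, and recalls the known algorithms. It then shows that a fast batch of updates learns little about the updates before it. Logarithms are in base~2, and $H$ and $I$ denote entropy and mutual information.

\subparagraph{Queries.}
A \emph{conjunctive query} $Q$ is a conjunction of relational atoms over variables, some of which are \emph{free}. Its set of answers $Q(D)$ on a database $D$ consists of the satisfying assignments, restricted to the free variables. It has no \emph{self-joins} if no relation symbol occurs twice. It is \emph{acyclic} if its atoms can be arranged in a \emph{join tree}, where the atoms containing any given variable are connected. It is \emph{free-connex acyclic} if it is acyclic and remains so after adding an atom on exactly the free variables.

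Let $\mathrm{at}(x)$ be the set of atoms containing $x$. The query is \emph{q-hierarchical} if any two sets $\mathrm{at}(x)$, $\mathrm{at}(y)$ are disjoint or comparable, and if $y$ is free whenever $x$ is free and $\mathrm{at}(x)\subsetneq\mathrm{at}(y)$.

\subparagraph{Machine model.}
The database has domain $\{0,\dots,N\}$, starts empty, and undergoes at most $N$ \emph{updates}, each inserting or deleting one tuple. Memory cells and their addresses have $w=\Theta(\log N)$ bits. The initial memory may depend on $Q$ and $N$. An \emph{operation} is an update or an enumeration. During an operation the machine has $O(1)$ registers, which determine its next \emph{step}: it reads a cell, writes a cell or produces an answer, and it changes its registers arbitrarily. This includes the word RAM. We use three measures, all at least~1.
\begin{itemize}
\item The \emph{update time} is $t_u$ if every sequence of at most $N$ updates takes at most $t_uN$ steps.
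\item The \emph{average delay} is $t_d$ if an enumeration after such a sequence takes at most $t_d(|Q(D)|+1)$ steps. The \emph{delay} bounds each wait, including the first and the last, so it is at least the average delay.
\item The \emph{auxiliary space} is $m$ if this enumeration writes to at most $m$ distinct cells.
\end{itemize}

A randomized algorithm is a distribution over correct machines of auxiliary space $m$, with times measured in expectation. Each of our proofs selects a batch of operations by averaging, and afterwards uses at most three expected running times over a fixed input distribution. By Markov's inequality, one machine keeps all three within a factor of~4. Hence we write the proofs for deterministic machines.

\subparagraph{Known algorithms.}
For q-hierarchical queries, the first item of Theorem~\ref{thm:dichotomy} is the algorithm of~\cite{bks}, whose enumeration keeps one pointer per free variable. As in that paper, our upper bounds use arrays indexed by tuples.

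We recall the algorithm for insertions~\cite{whdy,akos}, as we reuse it below. Root a join tree, and call a tuple \emph{alive} if it agrees with some alive tuple of each child atom. Group the alive tuples of an atom by the variables shared with its parent. A group becomes nonempty only once, and we then notify the matching tuples of the parent. This takes constant amortized time. If all variables are free, nested loops over the groups list the answers with constant delay and one pointer per atom.

For a free-connex acyclic query, root the tree at the added atom. The answers are the join of the alive tuples of its children, projected on the free variables. This join is acyclic, so the same method applies to it.

\subparagraph{Separating a batch from its past.}
A \emph{batch} is a sequence of operations in which the writes of each enumeration are undone when that enumeration ends. Let $\alpha$ and $\beta$ be finite random variables, possibly dependent. Suppose that $\beta$ determines a sequence of updates to the empty database, and that $\alpha$ determines a batch that is run next. We assume that every pair of values gives at most $N$ updates in total. The next lemma is an entropy form of the batching and hashing used in~\cite{pt09,cgl}.

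\begin{lemma}\label{lem:batch}
Suppose that the updates of $\beta$ take at most $S$ steps in expectation and the batch at most $T$, where $1\leq T\leq S$. There is a function $\Pi(\alpha,\beta)$, defined on all pairs of values, such that:
\begin{enumerate}
\item each set $\{\Pi=\pi\}$ is a rectangle, on which the writes and answers of the batch depend only on~$\alpha$;
\item $H(\Pi)=O(Tw)$ and $H(\Pi\mid\beta)=O(T\log(2S/T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Store the cells written by the updates of $\beta$ in a static dictionary with linear size and $O(1)$ reads per lookup~\cite{fks}. This is a table that depends only on $\beta$ and has expected size $O(S)$. Simulate the batch, keeping its own writes on the side and looking up every other cell in the table. A cell that is absent still has its initial content. Let $\Pi$ be the set of table positions read, together with their contents.

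Suppose that $\Pi(\alpha,\beta)=\Pi(\alpha',\beta')$. The tables of $\beta$ and $\beta'$ then agree on every position that the batch of $\alpha$ reads in the first table. So this batch runs identically on both, which proves the first item.

The set $\Pi$ has $O(T)$ entries in expectation, each of $O(w)$ bits, so $H(\Pi)=O(Tw)$. Given $\beta$, it is determined by a set of positions. A random subset of $s$ positions with expected size $t$ has entropy at most $t\log(es/t)$. This function is concave in $(s,t)$ and increasing in both arguments when $t\leq s$. Jensen's inequality gives the last bound.
\end{proof}

\section{The Diamond Query}\label{sec:diamond}

We first give two algorithms for $\Qd$, and then prove the lower bound. In this section a \emph{walk} always has length two. Each walk $(x,u,y)$ gives the answer $(x,u,u,y)$, so there are at least as many answers as walks.

\subparagraph{Constructing fast algorithms.}
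The idea, as in~\cite{cs}, is that these trivial answers pay for the time spent grouping the walks by their endpoints.

\begin{proposition}\label{prp:linear}
Under insertions and deletions, $\Qd$ can be enumerated with constant update time, constant delay and auxiliary space $O(N)$.
\end{proposition}

\begin{proof}
Maintain the lists of in-neighbors and out-neighbors, and the list of \emph{inner} vertices, for which both lists are nonempty. Let $y_u$ be the first out-neighbor of an inner vertex $u$.

The enumeration first scans the edges $(x,u)$ with $u$ inner, and groups them by $x$. Each such edge gives an \emph{early} answer $(x,u,u,y_u)$. We produce every other early answer and keep the rest in reserve.

Next, for each $x$ that was found, we scan the walks $(x,u,y)$. We keep for each $y$ the list of middle vertices seen for the current $x$. These lists have at most $N$ entries in total, and timestamps let us reuse their cells for the next $x$. On each walk we produce $(x,u,u,y)$ unless it is early. We also produce $(x,u,v,y)$ and $(x,v,u,y)$ for each $v$ already in the list of $y$. For every two early answers skipped, we release one from the reserve. This keeps the delay constant and empties the reserve.
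\end{proof}

\begin{proposition}\label{prp:sqrt}
Under insertions, $\Qd$ can be enumerated with update time $O(\log\log N)$, average delay $O(\log N)$ and auxiliary space $O(\sqrt N)$.
\end{proposition}

\begin{proof}
Call a vertex \emph{heavy} if its in-degree or out-degree exceeds $\sqrt N$, and \emph{light} otherwise. At most $2\sqrt N$ vertices are heavy, and they stay heavy. We keep the adjacency lists sorted with van Emde Boas trees~\cite{veb}. With the structure of Section~\ref{sec:model}, we also maintain the walks grouped by first vertex, the walks grouped by last vertex, and the walks between heavy vertices grouped by first vertex.

For each light $x$ that starts a walk, use a heap to merge the out-lists of its inner out-neighbors. There are at most $\sqrt N$ of these lists. The merge delivers the middle vertices for each $y$ consecutively, and we produce all their pairs. Answers with $x$ heavy and $y$ light are found symmetrically. Both passes cost $O(\log N)$ per walk and $O(1)$ per answer.

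Finally, let $x$ be heavy, with $W$ walks to heavy vertices. Load these walks $\lceil\sqrt N\rceil$ at a time, sort each group by last vertex, and match it against one scan of all $W$ walks. Apart from the output, this costs $O((W+W^2/\sqrt N)\log N)$. By the Cauchy--Schwarz inequality it produces at least $\max(W,W^2/(2\sqrt N))$ answers.
\end{proof}

\subparagraph{The random graph.}
We now turn to the lower bound. Fix a small $\delta>0$. For an integer $K$, put
\[
b=\lceil K^\delta\rceil,\qquad \kappa=\lceil\log^2K\rceil,\qquad M=bK,\qquad p=b/K,
\]
and take the largest $K$ with $2\kappa MK\leq N$. Then $N=\Theta(\kappa MK)=K^{2+\delta+o(1)}$.

The graph has $\kappa$ groups $X_1,\dots,X_\kappa$ of $M$ \emph{sources}, a set $Y$ of $\kappa M$ \emph{sinks}, and the \emph{middle vertices} $[K]\times[K]$. Each source and each sink independently picks a uniform function $[K]\to[K]$, and is joined to the $K$ points in the graph of that function. Edges go from sources to middle vertices and from middle vertices to sinks. The sample space $\Omega$ is uniform, and $\lambda:=1+\ln|\Omega|$ is at most $N^2$.

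We first insert the set $B$ of edges that enter $Y$. Then, for $i=1,\dots,\kappa$, we insert the set $A_i$ of edges that leave $X_i$. Fix an $i$ for which inserting $A_i$ takes $O(t_uMK)$ steps in expectation. Write $\alpha=A=A_i$ and $\beta=(B,A_1,\dots,A_{i-1})$, which are independent. We study the enumeration that is started just after $A$ is inserted.

A \emph{special cycle} is the set of four edges on the walks between some $x\in X_i$ and $y\in Y$ that are joined by exactly two walks. Each special cycle must appear as an answer. We will show that a short stretch of the enumeration can find only a few of them.

\subparagraph{Spread sets.}
A random set $Z$ is \emph{$q$-spread} if $\Pr[F\subseteq Z]\leq q^{|F|}$ for every set $F$. For instance, $A$ and $B$ are $(1/K)$-spread. Conditioning may destroy this property, but revealing some elements restores it. The next lemma is a variant of the density-restoring partition of~\cite{gpw}.

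\begin{lemma}\label{lem:spread}
Let $Z$ be a random set on $\Omega$, let $\mathcal E$ be a nonempty event, and let $0<q<1$. On $\mathcal E$ one can define a subset $L\subseteq Z$, as a function of $Z$, such that:
\begin{enumerate}
\item given $\mathcal E$ and any value of $L$, the set $Z\setminus L$ is $q$-spread;
\item $\sum_F q^{|F|}\leq\lambda$, where $F$ ranges over the values of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\mathcal E_1=\mathcal E$. While $\mathcal E_j$ is nonempty, choose a maximal set $F_j$ with $\Pr[F_j\subseteq Z\mid\mathcal E_j]\geq q^{|F_j|}$. One exists because the empty set qualifies. Let $P_j$ be the part of $\mathcal E_j$ where $F_j\subseteq Z$. Set $L=F_j$ on $P_j$, and continue with $\mathcal E_{j+1}=\mathcal E_j\setminus P_j$. The sets $F_j$ are distinct, and their maximality gives the first item. For the second,
\[
\sum_jq^{|F_j|}\leq\sum_j\frac{|P_j|}{|\mathcal E_j|}\leq\sum_{t=1}^{|\Omega|}\frac1t\leq\lambda.\qedhere
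\]
\end{proof}

\subparagraph{Conditioning on the updates.}
Apply Lemma~\ref{lem:batch} to the insertion of $A$, with $S/T=O(\kappa)$. Extend $\Pi$ by two bits. The first says whether every middle vertex lies on at most $2b$ edges of $A$. The second says whether every middle vertex lies on at most $2\kappa b$ edges of $B$. We call the graph \emph{regular} if both hold. By the Chernoff bound, this has probability $1-o(1)$.

For each value of $\Pi$, apply Lemma~\ref{lem:spread} with $q=p$ to $A$ and to $B$. This gives sets $L_A$ and $L_B$, and we put $\Pi^*=(\Pi,L_A,L_B)$. Each piece added to $\Pi$ depends on one side only, so the level sets of $\Pi^*$ are still rectangles. Hence, given $\Pi^*$, the variables $\alpha$ and $\beta$ are independent, and the sets
\[
A'=A\setminus L_A\qquad\text{and}\qquad B'=B\setminus L_B
\]
are $p$-spread. Call a special cycle \emph{good} if the graph is regular and the cycle lies in $A'\cup B'$.

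\begin{claim}\label{clm:many}
Suppose that $t_u\leq c\log N/\log\log N$, with $c$ small enough in terms of $\delta$. For some constant $C$, the first $Ct_d\kappa^2M^2$ steps of the enumeration produce at least $\kappa M^2/10$ good cycles in expectation.
\end{claim}

\begin{proof}
Let $Z$ be $A$ or $B$, and let $L=L_Z$. Each value of $(\Pi,L)$ forces $Z$ to contain a fixed set of $|L|$ edges, an event of prior probability at most $K^{-|L|}$. Thus $I(Z;\Pi,L)\geq\E|L|\log K$. The second item of Lemma~\ref{lem:spread} and Gibbs' inequality give $H(L\mid\Pi)\leq\E|L|\log(1/p)+\log\lambda$. Together these yield
\[
\E|L|\cdot\log b\;\leq\;I(Z;\Pi)+\log\lambda.
\]
Since $\alpha$ and $\beta$ are independent, $I(A;\Pi)\leq H(\Pi\mid\beta)=O(t_uMK\log\kappa)$. Also $I(B;\Pi)\leq H(\Pi)=O(t_uMKw)$. For small $c$ and large $N$ we obtain $\E|L_A|\leq MK/200$ and $\E|L_B|\leq\kappa MK/200$.

The number of walks from a source to a sink is binomial with parameters $K$ and $1/K$. It equals two with probability tending to $1/(2e)>1/6$. So there are at least $\kappa M^2/6$ special cycles in expectation, and never more than $\kappa M^2$. In a regular graph, an edge of $A$ lies on at most $2\kappa b$ of them, and an edge of $B$ on at most $2b$. Discarding the cycles that meet $L_A\cup L_B$ therefore loses at most $\kappa M^2/50$ in expectation, and discarding the irregular graphs loses $o(\kappa M^2)$.

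The same binomial has second moment at most~2, so the expected number of answers is at most $2\kappa^2M^2$. For a suitable $C$, the enumeration exceeds $Ct_d\kappa^2M^2$ steps with probability at most $1/50$. The claim follows because $1/6-2/50>1/10$.
\end{proof}

\subparagraph{Bounding what a window produces.}
We now give $\alpha$ to a player Alice and $\beta$ to a player Bob. Given $\Pi^*$, their inputs are independent, and the auxiliary memory holds only $O(mw)$ bits that can correlate them. The next lemma shows that every good cycle is either found by chance or paid for out of these bits.

\begin{lemma}\label{lem:window}
Condition on a value of $\Pi^*$ for which the graph is regular. In any fixed window of $T$ consecutive steps of the enumeration, the expected number of good cycles produced is
\[
O\!\left(\kappa b\left(mw+\frac{\kappa b^3}{K}\,(m+T)^2w^2\right)\right).
\]
\end{lemma}

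\begin{proof}
All probabilities and information quantities are conditioned on the value of $\Pi^*$. Let $\sigma$ describe the registers at the start of the window, and the addresses and contents of the cells written so far by the enumeration. It has $s=O(mw)$ bits.

\emph{The protocol.} The value of $\sigma$ is announced, and the players simulate the window. When it reads a cell that the enumeration has not written, Alice says whether her batch wrote this cell, and with which final content. She knows this by Lemma~\ref{lem:batch}. Bob then gives the content that the cell had before the batch. We pad with dummy messages and add one final dummy exchange. There are then $2T+2$ alternating messages of $w+1$ bits, starting with Alice.

After each message, the speaker also \emph{reveals} some edges of $A'$ (for Alice) or $B'$ (for Bob). These edges are the set $L$ of Lemma~\ref{lem:spread}, applied with $q=2p$ to the speaker's unrevealed edges and to the event described by all announcements so far. Let $\tau_h$ consist of $\sigma$, the first $h$ messages and the edges revealed with them. Let $\tau_0$ be empty.

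Given $\tau_h$, the unrevealed edges of the player who has just spoken form a $2p$-spread set. This also holds for Bob when $h=0$. So before every message, the unrevealed edges of the \emph{listener} are $2p$-spread. The answers produced in the window are determined by $\tau_{2T}$ and are correct, so their edges are present with conditional probability~1. As $2p<1$, every edge of every good cycle produced has been revealed by the end.

\emph{Few edges are revealed.} Let $R$ be the total number of revealed edges. Summing over all complete transcripts $\tau$, the second item of Lemma~\ref{lem:spread} gives
\[
\sum_\tau(2p)^{R(\tau)}\;\leq\;2^s\,(2^{w+1}\lambda)^{2T+2}\;=:\;2^\ell .
\]
Since $A'$ and $B'$ are independent and $p$-spread, $\Pr[\tau]\leq p^{R(\tau)}$. Hence $\E\,2^R\leq2^\ell$, so $\Pr[R\geq\ell+j]\leq2^{-j}$ for all $j\geq0$, and
\begin{equation}\label{eq:R}
\E R^2=O(\ell^2)=O((m+T)^2w^2).
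\end{equation}

\emph{Messages say little about the listener.} Let $I_h$ be the mutual information, given $\tau_{h-1}$, between $\tau_h$ and the input of the player who listens to message $h$. For $h\geq2$, the transcript $\tau_h$ is a function of $\tau_{h-1}$ and the speaker's input. The chain rule gives
\[
I(\alpha;\beta\mid\tau_{h-1})=I_h+I(\alpha;\beta\mid\tau_h).
\]
For $h=1$, the transcript is a function of $\sigma$ and $\alpha$, and $\alpha$ is independent of $\beta$. Thus $I_1+I(\alpha;\beta\mid\tau_1)=I(\tau_1;\beta\mid\alpha)\leq s$. Adding these relations, we get
\begin{equation}\label{eq:I}
\textstyle\sum_hI_h\leq s.
\end{equation}

\emph{Charging the cycles.} A \emph{wedge} is a pair of potential edges that share a source in $X_i$ (for Alice) or a sink (for Bob). Its \emph{ends} are its two middle vertices. A special cycle consists of one wedge of each player, with the same ends. Charge each good cycle produced to the first $h$ at which one of its wedges is fully revealed.

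Let $n_h$ be the number of wedges that become fully revealed at message $h$, so that $\sum_hn_h\leq R^2$. Consider all wedges of the listener that have the same ends as one of these. Remove their revealed edges, and let $\calF_h$ be the family of nonempty sets that remain. This family is determined by $\tau_h$. For fixed ends, it has at most $\kappa M$ sets of size two. It has at most $4\kappa b$ sets of size one, because each comes from an actual edge at one of the two ends. Therefore
\[
\mu_h:=\sum_{F\in\calF_h}(2p)^{|F|}\;\leq\;n_h\,(4\kappa Mp^2+8\kappa bp)\;\leq\;12\,n_h\,\kappa b^3/K .
\]

Let $\nu_h$ be the largest number of pairwise disjoint members of $\calF_h$ contained in the listener's set $A'$ or $B'$. Every cycle charged to $h$ includes a member of $\calF_h$ contained in that set. A largest disjoint subfamily thus has at most $2\nu_h$ edges, and they meet all these cycles. Each edge lies on at most $2\kappa b$ special cycles, so at most $4\kappa b\,\nu_h$ cycles are charged to~$h$.

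Fix a value of $\tau_h$, and view $\nu_h$ as a function of the listener's input. Let $P$ be the law of this input given $\tau_h$, and $P'$ its law given only $\tau_{h-1}$. The quantity $2^{\nu_h}$ is at most the number of disjoint subfamilies of $\calF_h$ contained in the listener's set. Under $P'$ the unrevealed edges are $2p$-spread, so
\[
\E_{P'}2^{\nu_h}\;\leq\;\prod_{F\in\calF_h}\bigl(1+(2p)^{|F|}\bigr)\;\leq\;e^{\mu_h}.
\]
Jensen's inequality gives the standard bound $\E_P\,\nu_h\leq\mathrm{KL}(P\,\|\,P')+\log\E_{P'}2^{\nu_h}$. Averaging over $\tau_h$, we obtain $\E\nu_h\leq I_h+2\,\E\mu_h$. The expected number of good cycles produced is therefore at most
\[
4\kappa b\Bigl(\sum_hI_h+\frac{24\kappa b^3}{K}\,\E R^2\Bigr),
\]
and we conclude by \eqref{eq:R} and \eqref{eq:I}.
\end{proof}

We can now prove our first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
The algorithm is Proposition~\ref{prp:linear}. For the lower bound, suppose first that $m\leq K$, and take $T=\lceil\sqrt{mK}\rceil\geq m$. By Lemma~\ref{lem:window}, a window of $T$ steps produces $O(\kappa^2b^4w^2m)$ good cycles in expectation. The steps in Claim~\ref{clm:many} are covered by $O(t_d\kappa^2M^2/T)$ windows. Hence
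\[
\kappa M^2=O\bigl(t_d\,\kappa^4b^4w^2M^2\sqrt{m/K}\bigr),
\qquad\text{so}\qquad
t_d^2\,m\geq K^{1-8\delta-o(1)} .
\]
The last inequality is trivial when $m>K$. Since $N=K^{2+\delta+o(1)}$, it suffices to choose $\delta$ small in terms of~$\varepsilon$.
\end{proof}

\subparagraph{Connections to time--space trade-offs.}
Cutting a computation into windows and bounding the output of each is the method of Borodin and Cook~\cite{bc}. Dinur~\cite{dinur} used it to prove a trade-off of the same shape for finding collisions in a random function. These bounds assume access to the raw input. Communication--space trade-offs~\cite{bty} let each half of the input be encoded freely, but only separately. An index can mix the two halves, and Lemma~\ref{lem:batch} separates them only at the price of revealing far more information than a window reads. This is why Lemma~\ref{lem:window} assumes only spreadness and a degree bound, and not independence between edges.

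\section{Queries Without Self-Joins}\label{sec:sjf}

In the previous section, enough memory made constant delay possible. We now prove the second item of Theorem~\ref{thm:dichotomy}, where memory does not help. We define a verification problem, show that every query that is not easy solves it with few answers, and then apply Lemma~\ref{lem:batch}. We may assume that $\varepsilon$ is at most the inverse of the number of variables of $Q$.

\subparagraph{A verification problem.}
Let $k$ be a prime between $\log^4N$ and $2\log^4N$, and let $r=\lceil\log^3N\rceil$. We identify a function $\FF_k\to\FF_k$ with its graph, a set of $k$ points in $\FF_k^2$. A \emph{test} is a polynomial of degree less than $a=\lfloor\varepsilon\log N/(2\log k)\rfloor$. For large $N$, the set $J$ of tests satisfies $N^{\varepsilon/3}\leq|J|\leq N^{\varepsilon/2}$. A function \emph{passes} a test if their graphs are disjoint.

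\begin{lemma}\label{lem:tests}
A uniformly random function passes $r$ given distinct tests with probability at most~$2^{-r}$.
\end{lemma}

\begin{proof}
Two tests share fewer than $a$ points, and $ra\leq k/2$. So the tests cover at least $rk-r^2a/2\geq3rk/4$ points. If $c_j$ of these points have first coordinate $j$, the probability of avoiding them all is $\prod_j(1-c_j/k)\leq e^{-3r/4}\leq2^{-r}$.
\end{proof}

Let $Y$ be a set of $n$ \emph{names}. The \emph{data} is a family $f=(f_y)_{y\in Y}$ of functions. A \emph{round} is a family $z=(z_y)_{y\in Y}$ of tests, and $f$ passes it if each $f_y$ passes $z_y$. The problem is to receive $f$ and then verify $k$ rounds $z^1,\dots,z^k$ in turn.

\subparagraph{Encoding the problem in a query.}
The key property of our encoding is that a round of $n$ tests needs only about $|J|$ answers. Even a large delay then leaves little time to enumerate.

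\begin{lemma}\label{lem:encode}
Suppose that $Q$ is not easy. For some $n=\Theta(N/k)$, we can associate a sequence of updates to each $f$, and a batch to each pair $(i,z^i)$, using only the allowed kinds of updates, so that the following holds when the sequence and the $k$ batches are run in order.
\begin{enumerate}
\item There are at most $N$ updates.
\item If $f$ passes all rounds, the sum of $|Q(D)|+1$ over the enumerations of any one batch is at most $2k^3|J|$.
\item If $f$ passes the rounds before $z^i$, then $i$ and the answers of the $i$-th batch determine whether $f$ passes $z^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We select a few variables, and give all others the constant value $0$. An atom with no selected variable holds its one possible tuple from the start. In every case the data costs $O(kn)$ updates and each batch costs $O(n)$, which gives the first item.

\emph{With deletions.} As $Q$ is not q-hierarchical, it has variables $e$ and $y$ such that some atom contains both, some atom contains $y$ but not $e$, and one of the following holds:
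\begin{itemize}
\item[(i)] some atom contains $e$ but not $y$;
\item[(ii)] no atom contains $e$ but not $y$, the variable $e$ is free, and $y$ is not.
\end{itemize}
The atoms containing both variables receive the pairs $(e,y)$ with $e\in f_y$. A batch goes through the tests $g\in J$. For each of them, it inserts $\{y:z^i_y=g\}$ in the atoms that contain only $y$, and the points of $g$ in the atoms that contain only $e$. It then enumerates, and deletes these tuples. In case~(i), the functions $f_y$ with $z^i_y=g$ all pass $g$ iff there is no answer. In case~(ii), the answers are the at most $k^2$ points in the union of these functions, and they all pass iff no answer lies in $g$.

\emph{With insertions only.} Call two variables adjacent if they share an atom. A query is acyclic iff this graph is chordal and each of its cliques lies in an atom~\cite{bfmy}. An acyclic query is free-connex iff no chordless path of length at least two has free endpoints and no other free variable~\cite{bdg}. So $Q$ has distinct variables $x,y_1,\dots,y_h,e$, with $h\geq1$, that form one of the following:
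\begin{itemize}
\item[(A)] a chordless path, in this order, whose free variables are exactly $x$ and $e$;
\item[(B)] a chordless cycle, in this order, with $h\geq2$;
\item[(C)] a clique that lies in no atom, while each of its proper subsets lies in some atom.
\end{itemize}
Let $x$ range over the pairs $(i,g)\in[k]\times J$, and $e$ over $\FF_k^2$. In cases (A) and (B), each $y_j$ ranges over $Y$, and we impose the constraints $y_j=y_{j+1}$. In case (C), we take $Y=Y_0^h$ and let each $y_j$ range over $Y_0$, so that $(y_1,\dots,y_h)$ is a name. We add three constraints:
\begin{itemize}
\item[(F)] $e\in f_y$, where the name $y$ is read from $y_h$ in cases (A) and (B);
\item[(R)] if $x=(i,g)$, then round $i$ has been received and $z^i_y=g$, where $y$ is read from $y_1$ in cases (A) and (B);
\item[(T)] in cases (B) and (C) only: if $x=(i,g)$, then $e\in g$.
\end{itemize}
Each atom holds all tuples over these ranges that satisfy the constraints whose variables it contains. The variables of each constraint lie in some atom, so the satisfying assignments are exactly those that meet all constraints.

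An atom subject to (R) contains no further selected variable. It starts empty and gains $n$ tuples in each batch. All other atoms are filled at the start, and each has at most $kn$ tuples. In cases (A) and (B), this holds because an atom contains at most two selected variables, which are consecutive. In case (C), such an atom either contains every $y_j$ and omits $x$, or omits some $y_j$ and has at most $k^3|J|\,n^{1-1/h}\leq n$ tuples.

Each batch ends with one enumeration. In case (A), there are at most $k^3|J|$ answers, and $f$ passes $z^i$ iff no answer $((i,g),e)$ has $e\in g$. In cases (B) and (C), there is no answer iff $f$ passes all rounds so far.
\end{proof}

We can now prove our second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first item was recalled in Section~\ref{sec:model}. For the second, assume that $t_d\leq N^{1-\varepsilon}$ and $t_u\leq\log N$. We show that $t_u=\Omega(\log N/\log\log N)$.

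Independently for each $y$, draw a uniform test $z_y$, and then a uniform function $f_y$ among the $(k-1)^k$ that pass it. Since $(k/(k-1))^k\leq4$, each value of $f_y$ has probability at most $4k^{-k}$, and $I(f_y;z_y)\leq2$. Draw the rounds $z^1,\dots,z^k$ independently from the law of $z$ given $f$. Then $f$ passes all of them.

Run the operations of Lemma~\ref{lem:encode}. The enumerations of a batch take at most $2k^3|J|\,t_d\leq n$ steps. So some batch $i$ takes $O(t_un)$ steps in expectation. Apply Lemma~\ref{lem:batch} with $\alpha=z^i$ and $\beta=(f,z^1,\dots,z^{i-1})$. It gives
\[
H(\Pi)=O(t_unw)\qquad\text{and}\qquad H(\Pi\mid\beta)=O(t_un\log k).
\]

Fix a value $\pi$ of positive probability. Let $F_y$ and $Z_y$ be the supports of $f_y$ and $z^i_y$ given $\Pi=\pi$. We claim that every function in $F_y$ passes every test in $Z_y$. Indeed, let $(\alpha,\beta)$ and $(\alpha',\beta')$ be outcomes of positive probability with $\Pi=\pi$. The batch of $\alpha$ produces the same answers after $\beta'$ as after $\beta$. By the third item of Lemma~\ref{lem:encode}, the data of $\beta'$ therefore passes $\alpha$.

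Let $\gamma(\pi)$ be the number of names with $|Z_y|\geq r$. For each of them, Lemma~\ref{lem:tests} gives $\Pr[f_y\in F_y]\leq4\cdot2^{-r}$. The functions $f_y$ are independent, so $\Pr[\Pi=\pi]\leq2^{-(r-2)\gamma(\pi)}$. Hence $\E\gamma\leq H(\Pi)/(r-2)=O(n/\log N)$, and
\[
H(\alpha\mid\Pi)\;\leq\;n\log r+\E\gamma\cdot\log|J|\;=\;O(n\log\log N).
\]
On the other hand, $H(\alpha\mid\beta)=H(z\mid f)\geq n(\log|J|-2)$, so
\[
H(\alpha\mid\Pi)\;\geq\;H(\alpha\mid\beta)-H(\Pi\mid\beta)\;\geq\;n\Bigl(\frac\varepsilon3\log N-2\Bigr)-O(t_un\log\log N).
\]
Comparing the two bounds concludes the proof.
\end{proof}

The theorem also applies to walks, the motivating example of~\cite{gray}. Fix a length $\ell\geq3$. The walks of length $\ell$ are the answers to an acyclic query whose variables are all free, so all three measures can be constant under insertions. Placing each variable in its own layer of vertices simulates the version of this query without self-joins, which is not q-hierarchical. So once edges can be deleted, constant update time forces delay $N^{1-\varepsilon}$.

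\subparagraph{Connections to cell-probe lower bounds.}
The proof above adapts the richness method~\cite{mnsw}, its direct-sum form~\cite{pt09}, and P\u{a}tra\c{s}cu's use of lopsided set disjointness~\cite{pat}. P\u{a}tra\c{s}cu and Thorup~\cite{pt11} proved that very fast updates force almost linear query time for graph connectivity. The closest earlier result is the threshold of Clifford, Gr{\o}nlund and Larsen~\cite{cgl} for dynamic set disjointness, where very fast queries force almost linear update time.

The query $S(e)\wedge E(e,y)\wedge T(y)$ directly expresses set disjointness. It therefore already inherits unconditional bounds, such as those for marked ancestors~\cite{ahr} and Ko's recent bound for worst-case updates~\cite{ko}. Theorem~\ref{thm:dichotomy} must also cover queries such as $\exists y\,E(e,y)\wedge T(y)$, whose emptiness can be maintained in constant time. It must further cover amortized insertions, which cannot be rolled back. Verifying whole rounds with few answers handles both cases.

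\section{Conclusion and Future Work}

We have shown that, for indexes with very fast updates, constant delay and constant auxiliary space go together on every conjunctive query without self-joins. Either both are achievable or the delay is almost linear. With self-joins they come apart: the diamond query has constant delay, but only with auxiliary space $N^{1/2-\varepsilon}$ or more. We see two directions for further work.

First, can the assumption on updates be weakened? It would be most interesting to prove a polynomial bound on auxiliary space for every index of linear size, however it was computed. Our argument uses fast updates to make the two halves of the graph independent, and we know no substitute for this step. We also do not know whether $t_d^2\,m=N^{1/2+o(1)}$ is achievable when $m$ is constant.

Second, how much auxiliary space can constant delay require? For the diamond query linear space is enough, while the general algorithms of~\cite{ck,cs} store superlinearly many answers. It remains open whether some query with self-joins, or some union of queries, needs more than linear space.

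\begin{thebibliography}{99}\small
\bibitem{akos} M. Abo Khamis, A. Kara, D. Olteanu, D. Suciu. Insert-only versus insert-delete in dynamic query evaluation. arXiv:2312.09331.
\bibitem{ahr} S. Alstrup, T. Husfeldt, T. Rauhe. Marked ancestor problems. FOCS 1998.
\bibitem{acd} A. Amarilli, N. Carmeli, C. Dumoulin. Order-dependent complexity of enumeration and direct access for conjunctive queries on dynamic data. arXiv:2611.04519.
\bibitem{gray} A. Amarilli, C. David, N. Francis, V. Marsault, M. Monet, Y. Strozecki. Gray codes with constant delay and constant auxiliary space. ICALP 2026. arXiv:2602.11791.
\bibitem{bdg} G. Bagan, A. Durand, E. Grandjean. On acyclic conjunctive queries and constant delay enumeration. CSL 2007.
\bibitem{bty} P. Beame, M. Tompa, P. Yan. Communication-space tradeoffs for unrestricted protocols. \emph{SIAM J. Comput.}, 1994.
\bibitem{bfmy} C. Beeri, R. Fagin, D. Maier, M. Yannakakis. On the desirability of acyclic database schemes. \emph{J. ACM}, 1983.
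\bibitem{bks} C. Berkholz, J. Keppeler, N. Schweikardt. Answering conjunctive queries under updates. PODS 2017. arXiv:1702.06370.
\bibitem{bc} A. Borodin, S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 1982.
\bibitem{bb} J. Brault-Baron. \emph{De la pertinence de l'\'enum\'eration : complexit\'e en logiques propositionnelle et du premier ordre}. PhD thesis, Universit\'e de Caen, 2013.
\bibitem{ck} N. Carmeli, M. Kr\"oll. On the enumeration complexity of unions of conjunctive queries. PODS 2019. arXiv:1812.03831.
\bibitem{cs} N. Carmeli, L. Segoufin. Conjunctive queries with self-joins, towards a fine-grained complexity analysis. PODS 2023. arXiv:2206.04988.
\bibitem{cgl} R. Clifford, A. Gr{\o}nlund, K. G. Larsen. New unconditional hardness results for dynamic and online problems. FOCS 2015. arXiv:1504.01836.
\bibitem{dinur} I. Dinur. Tight time-space lower bounds for finding multiple collision pairs and their applications. EUROCRYPT 2020.
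\bibitem{veb} P. van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. \emph{Inf. Process. Lett.}, 1977.
\bibitem{fks} M. L. Fredman, J. Koml\'os, E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.
\bibitem{gpw} M. G\"o\"os, T. Pitassi, T. Watson. Query-to-communication lifting for BPP. FOCS 2017.
\bibitem{ko} Y. K. Ko. Unconditional Boolean dynamic lower bounds from disjointness. arXiv:2610.10904.
\bibitem{mnsw} P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 1998.
\bibitem{pat} M. P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J. Comput.}, 2011.
\bibitem{pt09} M. P\u{a}tra\c{s}cu, M. Thorup. Higher lower bounds for near-neighbor and further rich problems. \emph{SIAM J. Comput.}, 2009.
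\bibitem{pt11} M. P\u{a}tra\c{s}cu, M. Thorup. Don't rush into a union: take time to find your roots. STOC 2011.
\bibitem{stro} Y. Strozecki. Enumeration complexity: incremental time, delay and space. arXiv:2309.17042.
\bibitem{whdy} Q. Wang, X. Hu, B. Dai, K. Yi. Change propagation without joins. \emph{Proc. VLDB Endow.}, 2023.
\end{thebibliography}

\end{document}
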